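# Sharp size thresholds for incommensurability in stochastic self-assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a closed self-assembling system must be for its equilibrium to obey mass action. For the stochastic Becker–Döring model with total mass $M$, maximum cluster size $N$, and arbitrary positive size-dependent rates, we prove that mean-field theory misplaces a fraction at most $11N^2/M$ of the mass. For every $M$ and $N$, the worst case over all rates is of order $\min(1,N^2/M)$. For unit attachment rates and a detachment rate $\varepsilon\le 1/(eN)$, the threshold is instead $M\sim N\min\{N,\ln(1/\varepsilon N)\}$. Far above it, the error vanishes. Far below it, an incommensurate mass drives the error to its largest possible value. We also derive an explicit crossover between these regimes.

---

Virus capsids, membrane pores, and designed nanostructures have a limited size, and they often assemble from a finite supply of subunits. Their yields are usually predicted from the mass-action Becker–Döring (BD) equations. D'Orsogna, Lakatos, and Chou [1] showed that this prediction can fail badly when the total mass $M$ is not a multiple of the maximum cluster size $N$. They took size-independent rates, sent the detachment rate $\varepsilon$ to zero at fixed $M$ and $N$, and found that mass action is recovered for $M\gg N^2$. Later work treated assembly times and general coagulation and fragmentation [2]. The approach of small systems to bulk yields is also known to depend strongly on the assembly conditions [3].

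For general rates, the stationary distribution has a classical product form [4]. Its large-system limit has been studied with the rates held fixed [5,6], and with a growing size cutoff for the particular weights of random permutations [7]. There is also a zero-temperature analogue: an integer program with one constraint and coefficients at most $N$ has an optimum within $\ell^1$ distance $2N+1$ of an optimal vertex of its relaxation [8]. To our knowledge, these results give neither the threshold mass when the rates vary freely with $M$ and $N$, nor the threshold in the model of [1] at positive $\varepsilon$.

In this paper we find both. We first prove that $M\gg N^2$ suffices for *all* rates, with an error bound of optimal order. The proof uses subset sums in place of a local limit theorem, which incommensurability can invalidate. We then show that the strong-binding model of [1] needs so large a mass only when $\varepsilon$ is exponentially small in $N$.

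Let $M,N\ge2$, and let $n_k$ be the number of clusters of size $k\le N$. Dimers form at rate $\frac12a_1n_1(n_1-1)$. Monomers join $k$-mers at rate $a_kn_1n_k$ for $2\le k<N$, and leave $k$-mers at rate $b_kn_k$ for $k\ge2$. The constants $a_k,b_k$ are positive and otherwise arbitrary. Write $|n|=\sum_k kn_k$, and set $Q_1=1$ and $Q_k=\frac12\prod_{i<k}a_i/b_{i+1}$ for $k\ge2$. Detailed balance gives the stationary distribution and the BD equilibrium,

$$
P(n)\propto\prod_{k=1}^N\frac{Q_k^{n_k}}{n_k!}\quad(|n|=M),\qquad c_k=Q_k\zeta^k, \tag{1}
$$

where $\zeta>0$ is fixed by $|c|=M$. We compare them through the misplaced mass fraction

$$
\Delta=\frac1{2M}\sum_k k\,\bigl|\langle n_k\rangle-c_k\bigr|=\frac1M\sum_k k\,\bigl(\langle n_k\rangle-c_k\bigr)_+\le1 . \tag{2}
$$

This is the total variation distance between the two predictions for the size of the cluster containing a tagged particle.

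To estimate $\Delta$, let $\lambda$ be the BD equilibrium of any mass $\mu=|\lambda|>0$. Let $\xi_k$ be independent Poisson variables with means $\lambda_k$, and put $p(x)=\Pr(|\xi|=x)$. Conditioned on $|\xi|=x$, the vector $\xi$ has the stationary distribution of mass $x$. Its means $m_k(x)$ therefore satisfy

$$
m_k(x)=\lambda_k\frac{p(x-k)}{p(x)},\qquad x\,p(x)=\sum_k k\lambda_k\,p(x-k), \tag{3}
$$

and $\langle n_k\rangle=m_k(M)$.

We use two consequences of Jensen's inequality. Identify a vector $h$ of nonnegative integers with the multiset containing $h_k$ copies of $k$. Adding $h$ to a configuration $n$ multiplies its Poisson probability by $\prod_k\prod_{i=1}^{h_k}\lambda_k/(n_k+i)$. This factor is convex in $n$, so

$$
p(x+|h|)\ge p(x)\prod_k\prod_{i=1}^{h_k}\frac{\lambda_k}{m_k(x)+i}. \tag{4}
$$

Similarly, replacing $\lambda$ by any positive vector $\lambda'$ multiplies that probability by $\prod_k e^{\lambda_k-\lambda_k'}(\lambda_k'/\lambda_k)^{n_k}$. The new mass distribution $p'$ thus obeys

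$$
\ln\frac{p'(x)}{p(x)}\ge\sum_k\Big[m_k(x)\ln\frac{\lambda_k'}{\lambda_k}-\lambda_k'+\lambda_k\Big]. \tag{5}
$$

Call $x$ a *$q$-mode* if it maximizes $p$ on its residue class modulo $q$. Every class contains one. Define the *surplus* at $x$ to be the multiset with

$$
t_k=\max\{0,\lfloor m_k(x)-\lambda_k\rfloor-1\}
$$

copies of $k$, so that $m_k(x)-\lambda_k<t_k+2$. The idea is that a large surplus would allow us to move from $M$ to a mode and back again while strictly increasing $p$. Four facts make this precise.

**(i)** *Suppose the surplus at $x$ contains a multiple of $q$, and let $x^*\equiv x\pmod q$ be a $q$-mode. Then $p(x^*+|h|)>p(x)$ for every submultiset $h$ of the surplus, possibly empty, that consists of multiples of $q$.*

To see this, let $A$ be the set of multiples of $q$ in the surplus. In Eq. (5), take $\lambda'_k=m_k(x)$ on $A$ and $\lambda_k'=\lambda_k$ elsewhere. Then $p'$ is the convolution of $p$ with a probability distribution on $q\mathbb Z$, so $p'(x)\le p(x^*)$. Since $m_k(x)\ge\lambda_k+t_k+1$ on $A$,

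$$
\ln\frac{p(x^*)}{p(x)}\ge\sum_{k\in A}\int_{\lambda_k}^{m_k(x)}\ln\frac{s}{\lambda_k}\,ds>\sum_{k\in A}\sum_{i=1}^{t_k}\ln\frac{\lambda_k+i}{\lambda_k}. \tag{6}
$$

Equation (3) gives $m_k(x^*)\le\lambda_k$ on $A$. Hence, by Eq. (4), $\ln[p(x^*)/p(x^*+|h|)]$ is at most the right side of Eq. (6). This proves (i).

The next two facts are subset-sum statements of a familiar type; see Lev [9], and Galil and Margalit [10] for the device of discarding terms to expose a common divisor. We prove the versions we need.

**(ii)** *Given $q$ integers, none divisible by $q$, there is a divisor $d<q$ of $q$ such that the subset sums of the terms divisible by $d$ cover all multiples of $d$ modulo $q$.*

Choose a minimal nonzero subgroup $H$ of $\mathbb Z/q\mathbb Z$ that contains at least $\#H-1$ of the terms. Let $\Sigma$ be the set of subset sums of those terms, and let $H'=\{g:\Sigma+g=\Sigma\}\subseteq H$. Suppose $H'\ne H$. By minimality, and because no term is zero, at least $\#H-\#H'$ terms lie in $H\setminus H'$.

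Now build $\Sigma=H'+\Sigma$ from $X=H'$, adjoining one term $g$ at a time by $X\mapsto X\cup(X+g)$. If a step does not enlarge $X$, then $X+g=X$, and so $g\in H'$. Thus $\#\Sigma\ge\#H$, which forces $\Sigma=H$ and contradicts $H'\neq H$. Therefore $H'=H$ and $\Sigma=H$. Writing $H=d\mathbb Z/q\mathbb Z$ proves (ii).

**(iii)** *Let $T$ be a multiset of integers in $[1,N]$ with sum $|T|\ge4N^2$. There is a $q\le N$, dividing some term, such that every multiple of $q$ in $[2N^2,\,|T|-4N^2]$ is a subset sum of terms divisible by $q$.*

We proceed in rounds, beginning with $q=1$. In each round, all remaining terms are multiples of $q$. Measure them in units of $q$, so that they are at most $L=\lfloor N/q\rfloor$. Let $f(X)$ be the largest number of points of $X$ in a window of $2L$ consecutive integers. Starting from $X=\{0\}$, keep replacing $X$ by $X\cup(X+g)$ as long as some unused term $g$ increases $f$ in this way. Fewer than $2L$ terms are used, and their mass in the original units is less than $2N^2/q$.

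When this stops, choose a window $W$ attaining $f(X)$. For any unused $g$, counting the points of $X\cup(X+g)$ in $W$ and in $W+g$ gives

$$
(X+g)\cap W\subseteq X,\qquad X\cap(W+g)\subseteq X+g.
$$

The indicator of $X$ on $W$ therefore has period $g$. The Fine–Wilf theorem [11] states that a word with periods $g,g'$ and length at least $g+g'-\gcd(g,g')$ also has period $\gcd(g,g')$. Hence the greatest common divisor $d$ of the unused terms is a period. If $d>1$, discard the used terms and start a new round with $dq$ in place of $q$.

All rounds together use mass less than $2N^2(1+\frac12+\cdots)=4N^2$. Unused terms thus always remain, so $q\le N$ throughout and some round has $d=1$. In that round $X\supseteq W$. Adjoining the unused terms extends this block without gaps. In the original units, the block starts in $[0,2N^2]$ and has length greater than $|T|-4N^2$. This proves (iii).

**(iv)** *Every $q$-mode $x$ with $q\le N$ satisfies $\mu-\frac32N^2\le x\le\mu+2N^2$.*

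For $q=1$ and equal $\lambda_k$, a bound of this type appears in [12]. For the lower bound, form a multiset with one copy of $k$ for each integer $i\ge1$ such that $m_k(x)+i<\lambda_k$. If it had at least $q$ terms, the pigeonhole principle would give a nonempty submultiset $h$ with $|h|\equiv0\pmod q$. Equation (4) would then yield $p(x+|h|)>p(x)$, which is impossible. Hence

$$
\mu-x=\sum_k k\,[\lambda_k-m_k(x)]\le(N-1)N+\tfrac12N(N+1)\le\tfrac32N^2 .
$$

For the upper bound, (i) with $x^*=x$ and $h$ empty shows that the surplus at $x$ contains no multiple of $q$. Suppose it has at least $q$ terms. Take $d$ from (ii), and a $d$-mode $x^*\equiv x\pmod d$. Some submultiset $h$ of multiples of $d$ then satisfies $x^*+|h|\equiv x\pmod q$. By (i), $p(x^*+|h|)>p(x)$, again a contradiction. Thus

$$
x-\mu\le\sum_k k(t_k+2)\le(N-1)N+N(N+1)=2N^2,
$$

which proves (iv).

We now combine these facts. Assume $M>4N^2$ and choose $\mu=M-4N^2$, so that $\lambda_k\le c_k$ for all $k$. Suppose the surplus $T$ at $M$ has $|T|\ge\frac{19}2N^2$. Take $q$ from (iii), and a $q$-mode $x^*\equiv M\pmod q$. By (iv), $M-x^*$ lies in $[2N^2,\frac{11}2N^2]$. By (iii), it equals $|h|$ for some $h\subseteq T$ consisting of multiples of $q$. But (i) then gives $p(M)>p(M)$. Therefore $|T|<\frac{19}2N^2$, and

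$$
M\Delta\le\sum_k k\,(\langle n_k\rangle-\lambda_k)_+\le|T|+N(N+1)\le11N^2 .
$$

The case $M\le4N^2$ is trivial, so we obtain our first main result:

$$
\boxed{\;\Delta\le\frac{11N^2}{M}\quad\text{for all }M,N\ge2\text{ and all positive rates.}\;} \tag{7}
$$

The order of this bound is optimal at every mass, including commensurate ones. By Eq. (1), any positive vector $c$ with $|c|=M$ is the BD equilibrium for some rates. Let $K\le N$ be the largest integer with $K(K-1)\le M$. Then $K\ge2$ and $K(K-1)\ge\frac13\min(M,N^2)$. Take $c_{K-1}=\gamma\in(0,K/20]$, and let every $c_k$ other than $c_{K-1}$ and $c_K$ tend to zero. In this limit $Kc_K\ge19M/20$.

The surviving states have $n_{K-1}=J+iK$ with $i\ge0$, where $0\le J<K$ and $J\equiv-M\pmod K$. The state $i=0$ exists because $M\ge K(K-1)$. Successive weights have ratio at most

$$
\frac{\gamma^K}{K!}\Big(\frac{M}{Kc_K}\Big)^{K-1}\le\Big(\frac e{19}\Big)^K<\frac1{41}.
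$$

Thus $\langle n_{K-1}\rangle$ stays in $[J,J+K/40]$ while $c_{K-1}$ sweeps an interval of length $K/20$. The supremum of their absolute difference is at least $K/80$, which gives

$$
\boxed{\;\sup_{\text{rates}}\Delta\ge\frac1{240}\min\Big(1,\frac{N^2}{M}\Big).\;} \tag{8}
$$

Mass action is therefore accurate uniformly in the rates if and only if $M/N^2\to\infty$.

We next turn to the rates of [1], $a_k=1$ and $b_k=\varepsilon$, keeping $\varepsilon$ positive. Assume $M\ge N$ and $\varepsilon\le1/(eN)$. As in [1], write $M=\sigma N-j$ with $0\le j<N$. Define

$$
\ell=\min\Big\{N,\ \ln\frac1{\varepsilon N}\Big\}\ge1,\qquad \eta=\frac{M}{N\ell}. \tag{9}
$$

Here $c_k=\frac\varepsilon2w_kz^k$, where $z=\zeta/\varepsilon$, $w_1=2$, and $w_k=1$ otherwise. Since $N^2/2\le\sum_k kw_k\le N^2$, mass conservation forces $z>1$. The mass fractions $\rho_k=kc_k/M$ thus increase with $k$. Setting $R=z^N$ and $Y=8M/(\varepsilon N^2)$, we have

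$$
e^{\ell}\le R\le Y^2,\qquad \frac{k}{N^2R}\le\rho_k\le\frac{2R}{N}. \tag{10}
$$

The bounds on $R$ follow from $\frac\varepsilon8N^2\sqrt R\le M\le\frac\varepsilon2N^2R$, where the first inequality counts only the sizes $k\ge N/2$.

Consider first $\eta\ge2$, so that $M\ge2N$. Take $\lambda=c$ and $S=|\xi|$. The variance of $S$ is $V=M\sum_k k\rho_k\ge MN/2\ge N^2$. Its fourth central moment is at most $3V^2+N^2V\le4V^2$, so Hölder's inequality gives $\mathbb E(M-S)_+\ge\sqrt V/4$. Summing the recurrence in Eq. (3) over $x<M$ gives

$$
\mathbb E(M-S)_+\le M\Pi,\qquad \Pi=\sum_{k=1}^Np(M-k).
$$

Hence $\Pi^2\ge N/(32M)$. The same recurrence gives $p(x)\le4R/N$ for $x\ge M/2$, and expanding the square yields $\Pi^2\le(8R/N)\sum_{k=1}^N k\,p(M-k)$. Consequently,

$$
p(M)=\sum_k\rho_k\,p(M-k)\ge\frac{\Pi^2}{8NR^2}\ge\frac1{256MR^2}. \tag{11}
$$

Now put $s=\Delta/2$. Let $\lambda_k'=c_ke^{sk/N}$ where $\langle n_k\rangle>c_k$, and $\lambda_k'=c_k$ elsewhere. The recurrence for $p'$ gives $p'(M)\le2eR/N$. Using Eqs. (5), (10), and (11), together with $e^u\le1+u+u^2$ on $[0,1]$, we find

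$$
\frac{M\Delta^2}{4N}=\frac MN(s\Delta-s^2)\le\ln\frac{512eR^3M}{N}\le9\ln Y .
$$

If $\ell<N$, then $Y=8\eta\ell e^\ell$ and $\ln Y\le\ell(5+\ln\eta)$. If $\ell=N$, Eq. (7) gives $\Delta\le11/\eta$. In either case,

$$
\boxed{\;\Delta\le6\sqrt{\frac{5+\ln\eta}{\eta}}\qquad(\eta\ge2).\;} \tag{12}
$$

For small $\eta$, suppose that $j\ge N/2$. This includes the addition of one particle to a commensurate system. The Poisson representation gives

$$
\langle n_k(n_l-\delta_{kl})\rangle=c_kc_l\frac{p(M-k-l)}{p(M)}=w_kw_lF(k+l),
$$

where $F\ge0$ depends only on $k+l$. Every configuration has $\sum_l(N-l)n_l\ge j$ vacancies. Multiplying this inequality by $n_k$, for any $k\ge3N/4$, and averaging gives

$$
\tfrac14N\langle n_k\rangle\le(j-N+k)\langle n_k\rangle\le2\sum_l(N-l)F(k+l).
$$

On the other hand, $M^2=\langle|n|^2\rangle\ge\sum_yF(y)G(y)$, where $G(y)$ is the sum of $uu'$ over $u+u'=y$ with $1\le u,u'\le N$. For $y=k+l$, this sum has $\min(y-1,2N-y+1)\ge\frac34(N-l)$ terms. Their average is at least $y(y+1)/6\ge k^2/6$, because the cutoff removes only the smallest products. Thus $\sum_l(N-l)F(k+l)\le8M^2/k^2$, and

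$$
\frac{k\langle n_k\rangle}{M}\le\frac{64M}{Nk}\le\frac{86M}{N^2}\qquad(k\ge3N/4). \tag{13}
$$

The remainder therefore keeps the distribution broad, however strong the binding.

Suppose $\sqrt\eta<1/173$, and consider the $B=\lceil N/(\ell\sqrt\eta)\rceil$ largest sizes. We have $BM/N^2\le2\sqrt\eta$, so $B<N/4$. By Eq. (13), these sizes hold a fraction at most $172\sqrt\eta$ of the true mean mass. Since $\rho_k\le z^{-B}\rho_{k+B}$, they hold a fraction at least $1-z^{-B}\ge1-e^{-1/\sqrt\eta}\ge1-\sqrt\eta$ of the BD mass. We conclude that

$$
\boxed{\;\Delta\ge1-173\sqrt\eta\qquad(j\ge N/2),\;} \tag{14}
$$

the bound being trivial for larger $\eta$. Equations (12) and (14) are our second main result: the threshold mass is $N\ell$.

The crossover can be computed explicitly. Let $\ell\to\infty$ and $\ell/N\to0$. Let $j/N\to\phi\in(0,1]$, and let $\eta$ tend to a positive finite limit, also written $\eta$. Then $\sigma\sim\eta\ell$.

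A state with $\mathcal N=\sigma+i$ clusters has $U=j+iN$ vacancies. By Eq. (1), the total weight of such states is proportional to

$$
\omega_i=\frac{(\varepsilon/2)^{\mathcal N}}{\mathcal N!}\,C_i .
$$

Here $C_i$ counts lists $(d_1,\dots,d_{\mathcal N})$ of integers in $[0,N-1]$ with sum $U$, with a factor 2 for each entry equal to $N-1$. For a uniformly random list of nonnegative integers with sum $U$, and $0\le d\le U$,

$$
\Pr(d_1\ge d)=\prod_{u=1}^{\mathcal N-1}\Big(1-\frac d{U+u}\Big),\qquad
\Pr(d_1=d)=\frac{(\mathcal N-1)\Pr(d_1\ge d)}{U-d+\mathcal N-1}. \tag{15}
$$

For fixed $i$, the probability that any entry reaches $N-1$ is thus exponentially small in $\sigma$, and the number of factors 2 is bounded. The weighted lists are therefore asymptotically uniform in total variation, and $C_i\sim\binom{U+\mathcal N-1}{\mathcal N-1}$. Since $\mathcal N=o(U)$,

$$
\ln\frac{\omega_i}{\omega_0}=\ell\,\bigl[\eta\ln(1+i/\phi)-i+o(1)\bigr]. \tag{16}
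$$

To control large $i$, use $C_i\le2^{\mathcal N}[2(i+1)N]^{\mathcal N-1}/(\mathcal N-1)!$, $C_0\ge j^{\sigma-1}/(\sigma-1)!$, and $(i+1)^i\le e^ii!$. These give

$$
\frac{\omega_i}{\omega_0}\le\Big[\frac{4(i+1)N}{j}\Big]^{\sigma}\bigl(2e^{1-\ell}\bigr)^i,
$$

which is eventually at most $e^{-i\ell/2}$ for all $i$ beyond a fixed constant.

Let $v$ maximize $\eta\ln v-v$ over $\{\phi,\phi+1,\dots\}$, and exclude the isolated values of $\eta$ at which there is a tie. By Eq. (16), the number of clusters equals $\sigma+v-\phi$ with probability tending to one.

By Eq. (15), the scaled vacancy $(N-k)\ell/N$ of a cluster then has a limiting exponential density with mean $v/\eta$. Weighting by mass does not change this limit, because $k\mathcal N/M\to1$ on this scale.

For the BD equilibrium, counting only the sizes $k\ge(1-\delta)N$ gives $R^{1-\delta}\le4\sigma e^\ell/\delta$ for every $0<\delta<\frac12$. Together with Eq. (10), this shows that $N\ln z\sim\ell$. The BD limiting density is therefore exponential with mean one. By Scheffé's lemma, $\Delta$ tends to the total variation distance between the two exponentials:

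$$
\boxed{\;\Delta\to(1-r)\,r^{r/(1-r)},\qquad r=\min\Big(\frac v\eta,\frac\eta v\Big),\;} \tag{17}
$$

with the value zero at $r=1$.

Equation (16) also shows where the enumeration in [1], which keeps only the states with the fewest clusters, ceases to apply. Those states dominate for $\eta<1/\ln(1+1/\phi)$ and have vanishing probability above this value. With one leftover particle, $\phi=1$, and the boundary is $\varepsilon N=2^{-\sigma}$ to exponential accuracy. One further cluster appears each time $\eta$ crosses $1/\ln[1+1/(\phi+i)]$, for $i=0,1,\dots$.

**Table I.** Equilibrium error of mass action relative to the threshold mass $M_*$.

| Rates | $M_*$ | $M\ll M_*$ | $M/M_*$ finite | $M\gg M_*$ |
|---|---|---|---|---|
| Arbitrary, worst case | $N^2$ | order one | order one | order $N^2/M$ |
| Constant, $\varepsilon\le1/(eN)$, $M\ge N$ | $N\ell$ | $\Delta\to1$ if $j\ge N/2$ | Eq. (17) if $1\ll\ell\ll N$ | $\Delta\to0$ |

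Table I summarizes the results. They concern equilibrium only, and we have not optimized the constants. The first row depends only on the product form in Eq. (1), so the upper bound also covers coagulation and fragmentation kinetics with the same equilibrium. It shows that no choice of binding energies lets discreteness misplace more than $11N^2$ units of mass, however large the system. The second row recovers the criterion $M\gg N^2$ of [1] when $\varepsilon\le e^{-N}/N$. When $\varepsilon=N^{-\alpha}$ with fixed $\alpha>1$, the threshold falls to order $N\ln N$.

---

[1] M. R. D'Orsogna, G. Lakatos, and T. Chou, J. Chem. Phys. **136**, 084110 (2012); arXiv:1111.4612.

[2] R. Yvinec, M. R. D'Orsogna, and T. Chou, J. Chem. Phys. **137**, 244107 (2012); M. R. D'Orsogna, Q. Lei, and T. Chou, J. Chem. Phys. **143**, 014112 (2015).

[3] T. E. Ouldridge, A. A. Louis, and J. P. K. Doye, *Extracting bulk properties of self-assembling systems from small simulations*, arXiv:0910.1201.

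[4] F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979); D. F. Anderson, G. Craciun, and T. G. Kurtz, Bull. Math. Biol. **72**, 1947 (2010).

[5] E. Hingant and R. Yvinec, *The Becker–Döring process: pathwise convergence and phase transition phenomena*, arXiv:1807.11770.

[6] N. Takayama, S. Kuriki, and A. Takemura, *A-hypergeometric distributions and Newton polytopes*, arXiv:1510.02269.

[7] V. Betz, H. Schäfer, and D. Zeindler, *Random permutations without macroscopic cycles*, arXiv:1712.04738.

[8] F. Eisenbrand and R. Weismantel, ACM Trans. Algorithms **16**, 5 (2020).

[9] V. F. Lev, Discrete Math. **187**, 151 (1998); Acta Arith. **106**, 123 (2003).

[10] Z. Galil and O. Margalit, SIAM J. Comput. **20**, 1157 (1991).

[11] N. J. Fine and H. S. Wilf, Proc. Amer. Math. Soc. **16**, 109 (1965).

[12] C. Georghiou, A. N. Philippou, and A. Saghafi, Fibonacci Quart. **51**, 44 (2013).
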